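\documentclass[aps,prx,twocolumn,10pt,amsmath,amssymb]{revtex4-2}
\usepackage{bm,bbm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}[1]{\langle #1\rangle}
\newcommand{\Es}[1]{\langle #1\rangle_{\rm s}}
\newcommand{\f}[1]{\mathbf{#1}}
\newcommand{\x}{\f x}
\newcommand{\y}{\f y}
\newcommand{\z}{\f z}
\newcommand{\kk}{\f k}
\newcommand{\ps}{p_{\rm s}}
\newcommand{\js}{{\f j}_{\rm s}}
\newcommand{\rhoU}{\overline{\rho^U_\x}}
\newcommand{\JU}{\overline{\f J^U_\x}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Poissonian, Gaussian, and Large-Deviation Statistics of Empirical
Densities and Currents at Vanishing Coarse Graining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the joint distribution of the coarse-grained empirical density
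and current of a steady-state diffusion in $d\ge2$ dimensions when the window
size $h$ tends to zero, uniformly in the trajectory length $t$. The statistics
depend on the shape of the window and on one number $N$, proportional to $t$
times the capacity of the window. They are Gaussian if and only if
$N\to\infty$ and compound Poisson for finite $N$. For $N\to0$ both observables
vanish with probability tending to one. This settles a conjecture of Dieball
and Godec and extends their variance asymptotics to cumulants of every order.
We also prove a full large deviation principle with speed $N$, which is
explicit in two dimensions, and a fluctuation theorem for the current in a
single window. For a cubic or spherical bin, the dissipation entering this
theorem is $d/(d-1)$ times the dissipation inside the bin. The results allow
for broken detailed balance and multiplicative noise.
\end{abstract}
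\maketitle

Broken detailed balance is commonly detected by recording where a tracked
particle stays and how it moves \cite{Battle,Gladrow,Li}. From a trajectory
$(\x_\tau)_{0\le\tau\le t}$ and a window $U^h_\x$ of size $h$ around a point
$\x$, one forms the empirical density and current
\begin{align}
\rhoU(t)&\equiv\frac1t\int_0^tU^h_\x(\x_\tau)\,d\tau,\nonumber\\
\JU(t)&\equiv\frac1t\int_0^tU^h_\x(\x_\tau)\circ d\x_\tau,
\label{def}
\end{align}
the second being a Stratonovich integral. Their fluctuations set the error
bars of the measurement, and they bound the dissipation through the
thermodynamic uncertainty relation (TUR) \cite{Barato,Gingrich}. A small
window resolves more detail but is visited less often, so the statistics
depend on how $h$ compares with $t$.

Dieball and Godec \cite{DG,DGlong} derived the covariances of these
observables, and later extended them to time-dependent dynamics
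\cite{DGtime}. They showed that for $d\ge2$ the variances diverge as $h\to0$.
They conjectured that a limiting distribution exists only if $h\to0$ and
$t\to\infty$ are taken together, in a way that depends on $d$. The required
scaling and the limit law were left open.

Beyond second moments, large deviation theory treats $t\to\infty$ for a fixed
window \cite{Maes,Chetrite}. Concentration inequalities hold at finite $t$.
They are classical for densities \cite{Wu,Lezaud} and were recently obtained
for currents by Bebon, Godec, and Rohde \cite{BGR,BG}. These are upper bounds
on tail probabilities and do not identify the distribution. In statistics,
shrinking windows have been studied mainly with regard to the risk of density
estimators \cite{Dalalyan,Strauch}.

More is known for free Brownian motion and simple random walks. In the plane,
occupation times are asymptotically exponential \cite{Kallianpur}, and centered
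functionals are Gaussian mixtures \cite{Kasahara,PitmanYor}. For $d\ge3$,
occupation times are described by a scattering length \cite{KacLuttinger} and
by Brownian interlacements \cite{Sznitman}, whose large deviations were found
by Li and Sznitman \cite{LiSznitman}. Related results hold on flat tori
\cite{Windisch,Abe,Mariani}, in line with the Poisson clumping heuristic
\cite{Aldous}. These works anticipate the form of the laws below. They do not
cover the joint statistics of density and current in a driven system at
arbitrary $t$.

Here we obtain the joint generating function of the observables in
Eq.~\eqref{def} for $h\to0$, uniformly in $t$ and on its whole domain of
finiteness. It yields all cumulants, the exact threshold for the central limit
theorem, and the limit law at that threshold, which proves the conjecture of
Ref.~\cite{DG}. It also gives the exact exponential decay of the tails and the
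dissipation that a single window reveals. The proofs are in two Appendices and
the Supplementary Material (SM).

\emph{Setup.---}Let $\x_\tau\in\mathbb R^d$, $d\ge2$, obey the It\^o equation
$d\x_\tau=(\f F+\nabla\cdot\f D)\,d\tau+\sqrt{2\f D}\,d\f W_\tau$, with a
smooth drift $\f F(\z)$ and a smooth, positive definite diffusion matrix
$\f D(\z)$. We assume that the process does not explode and starts from a
steady-state density $\ps$. The steady-state current is
$\js=(\f F-\f D\nabla)\ps$, and $\Es{\cdot}$ is the steady-state average. As in
Refs.~\cite{BGR,BG}, we require a finite relaxation time $1/\gamma$ in the
sense of the Poincar\'e inequality
\begin{equation}
\gamma\Es{|f-\Es f|^2}\le\cE(f)\equiv\Es{\nabla f^*\cdot\f D\nabla f}
\label{poincare}
\end{equation}
for square-integrable $f$.

The window is $U^h_\x(\z)=h^{-d}U([\z-\x]/h)$, where $U\ge0$ is bounded,
normalized, and zero outside the unit ball. This includes bins and truncated
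Gaussians. We choose linear coordinates in which $\f D(\x)=D\mathbbm 1$ at the
center of the window, and write $p\equiv\ps(\x)$. With $h$ measured in any
fixed unit, define
\begin{equation}
N\equiv Dp\,\kappa t,\qquad
\kappa\equiv\begin{cases}2\pi/\ln(1/h)&d=2,\\ h^{d-2}&d\ge3.\end{cases}
\label{N}
\end{equation}
Up to a constant, $\kappa$ is the capacity of the window, and $N$ will turn out
to count its independent visits. The natural dimensionless observables are
\begin{equation}
R\equiv\frac{\rhoU(t)}{p},\qquad
\f K\equiv\sqrt{\frac{h^d}{\kappa}}\,\frac{\JU(t)}{Dp}.
\end{equation}
All limits, including the symbols $\simeq$ and $o(1)$, refer to $h\to0$ with an
\emph{arbitrary} $t=t(h)$ bounded away from zero. For $d\ge3$ it is enough that
$t/h^2\to\infty$.

\emph{Generating function for small windows.---}We study
\begin{equation}
Z(\theta)\equiv\Es{\rme^{N(\lambda R+\kk\cdot\f K)}},\qquad
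\theta=(\lambda,\kk)\in\mathbb C^{1+d}.
\end{equation}
Its limit is described by a function $\Lambda(\theta)$ and a set
$\cD\subset\mathbb R^{1+d}$, which depend only on $U$. Let $\hat U$ be the
Fourier transform of $U$ and
\begin{equation}
\M_{ij}\equiv\int\frac{d\f q}{(2\pi)^d}|\hat U(\f q)|^2
\Big(\delta_{ij}-\frac{q_iq_j}{|\f q|^2}\Big).
\end{equation}
This matrix is positive definite and has trace $(d-1)\int U^2$. For $d=2$ we set
\begin{equation}
\Lambda(\theta)\equiv\frac{\zeta}{1-\zeta},\qquad
\zeta\equiv\lambda+\kk\cdot\M\kk,
\label{Lambda2}
\end{equation}
and $\cD$ consists of the real $\theta$ with $\zeta<1$. For $d\ge3$ we solve the
zero-energy scattering problem
\begin{equation}
(\nabla+\kk U)^2u+\lambda Uu=0,\qquad u(\y)\xrightarrow{|\y|\to\infty}1,
\label{scatter}
\end{equation}
in the weak sense. We read off $\Lambda$ from the average of $u$ over a sphere
of radius $r\ge1$,
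\begin{equation}
\bar u(r)=1+\Lambda(\theta)\,G(r),\qquad G(r)\equiv r^{2-d}/c_d,
\label{Lambda3}
\end{equation}
where $c_d$ is $d-2$ times the area of the unit sphere. In this case $\cD$
consists of the real $\theta$ for which Eq.~\eqref{scatter} has a positive
solution for both $\kk$ and $-\kk$. For $\kk=\f0$, $\Lambda$ is the functional
of Refs.~\cite{KacLuttinger,Sznitman,LiSznitman}. In every dimension $\cD$ is
open and convex, contains $0$, and $\Lambda$ diverges at its boundary.

Our main result has two parts. First, there are constants $h_0,\theta_0,C>0$
such that $Z$ has no zeros in the complex ball $|\theta|\le\theta_0$, and there
\begin{equation}
|\ln Z(\theta)|\le CN\quad\text{for all }h<h_0\text{ and }t>0.
\label{mainA}
\end{equation}
Second,
\begin{equation}
\lim_{h\to0}\frac{\ln Z(\theta)}{N}=
\begin{cases}\Lambda(\theta)&\text{if }\re\theta\in\cD,\\
+\infty&\text{if }\theta\in\mathbb R^{1+d}\setminus\cD.\end{cases}
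\label{mainB}
\end{equation}
In the first case the convergence is locally uniform in complex $\theta$.
Equation~\eqref{mainB} holds whether $N$ vanishes, stays finite, or diverges.

The proof (SM, Secs.~I--V) splits the solution of the Feynman-Kac equation into
its mean and a remainder. An energy estimate shows that the remainder stays
small relative to the mean at all times, because the window has small capacity.
The growth rate of the mean then follows from a local problem on the scale $h$.
No spectral theory of the non-self-adjoint tilted generator is needed.

\emph{Cumulants and correlations.---}Derivatives at $\theta=0$ converge in
Eq.~\eqref{mainB} by Cauchy's formula. Hence each joint cumulant of $(R,\f K)$
of order $n$ equals $N^{1-n}[\partial^n\Lambda(0)+o(1)]$, with the
corresponding partial derivative. We have
$\Lambda(\lambda,\f0)=\sum_{n\ge1}\alpha_n\lambda^n$ and
\begin{equation}
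\Lambda(\theta)=\lambda+\alpha_2\lambda^2+\kk\cdot\M\kk+O(|\theta|^3).
\label{expansion}
\end{equation}
Here $\alpha_n=1$ for $d=2$. For $d\ge3$, $\alpha_n$ is the integral of
$U(\y_1)G(|\y_1-\y_2|)U(\y_2)\cdots U(\y_n)$ over all arguments. In particular,
the $n$th cumulant of the density and the covariance matrix of the current are
\begin{equation}
\E{(\rhoU)^n}_{\rm c}\simeq\frac{n!\,\alpha_n\,p}{(D\kappa t)^{n-1}},\qquad
{\rm cov}\,\JU\simeq\frac{2Dp}{th^d}\,\M .
\label{cumulants}
\end{equation}
The variances of Ref.~\cite{DG} are the case $n=2$ of the first formula and the
trace of the second. As an example at higher order, for $d=2$ each component of
the current has excess kurtosis $\simeq6/N$, whatever the window.

The function $\Lambda$ does not contain the drift and is even in $\kk$. Thus no
cumulant of $(R,\f K)$, mixed ones included, senses broken detailed balance on
the scale $N^{1-n}$. For finitely many windows at distinct fixed points, the
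logarithm of the joint generating function is $\sum_iN_i\Lambda_i+o(N)$ (SM,
Sec.~V), so different windows become independent.

Equation~\eqref{mainA} also gives a bound valid for all $t>0$ and $h<h_0$
(Appendix~I). There is a $c>0$ such that each component $X$ of $(R,\f K)$ obeys
\begin{equation}
\mathbb P(|X-\Es X|\ge\varepsilon)\le
2\,\rme^{-cN\min(\varepsilon^2,\,\varepsilon)},\quad\varepsilon>0.
\label{bernstein}
\end{equation}
For the density at fixed $\varepsilon$ the exponent is of order $t\kappa$. In
the explicit bound of Ref.~\cite{BGR} it is of order $th^d$, which is smaller by
a factor $h^2$ (up to a logarithm for $d=2$). That bound, however, has explicit
constants and applies to windows of any size.

\emph{Necessary and sufficient coarse graining.---}The value of $N$ separates
three regimes (Appendix~I).

(i) If $N\to0$, the window is missed with probability $1-O(N)$, and then
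$\rhoU=0$ and $\JU=\f0$. No rescaling gives a non-degenerate limit. This covers
$h\to0$ at fixed $t$, where the diverging variances come from rare
trajectories.

(ii) If $N\to N_0\in(0,\infty)$, then $N(R,\f K)$ converges in law to a sum of
independent copies of a vector $\f Y$. The number of terms is Poisson
distributed with mean $c_dN_0$, where $c_2\equiv1$. For $d\ge3$,
\begin{equation}
\f Y=\Big(\int_0^\infty U(\y_\tau)\,d\tau,\
\int_0^\infty U(\y_\tau)\circ d\y_\tau\Big),
\label{Y}
\end{equation}
where $\y_\tau$ is free Brownian motion with unit diffusion coefficient, started
uniformly on the unit sphere. For $d=2$, $\f Y=(T,\sqrt{2T\M}\,\bm\xi)$, with
$T$ exponential of unit mean and $\bm\xi$ an independent standard normal
vector. The limiting density of $R$ in two dimensions is therefore
\begin{equation}
\rme^{-N_0}\delta(R)+\frac{N_0}{\sqrt R}\,\rme^{-N_0(1+R)}I_1(2N_0\sqrt R),
\label{bessel}
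\end{equation}
with $I_1$ the modified Bessel function. Given $R$, the limiting $\f K$ is a
centered Gaussian with covariance $2R\M/N_0$.

(iii) If $N\to\infty$, then $\sqrt N(R-\Es R)$ and $\sqrt N(\f K-\Es{\f K})$
converge to independent Gaussians with variance $2\alpha_2$ and covariance
$2\M$. The distribution function of each standardized component is within
$O(N^{-1/2})$ of the normal one. For the density this rate cannot be improved.

It follows that the central limit theorem holds \emph{if and only if}
$N\to\infty$, that is,
\begin{equation}
\frac{t}{\ln(1/h)}\to\infty\ \ (d=2),\qquad th^{d-2}\to\infty\ \ (d\ge3).
\label{threshold}
\end{equation}
Any non-degenerate limit law requires $t$ to grow at least as fast as
$1/\kappa$. This is the scaling conjectured in Ref.~\cite{DG}. Density and
current have the same threshold, although their variances diverge at different
rates.

\emph{Large deviations and inferred dissipation.---}For $N\to\infty$, the pair
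$(R,\f K)$ obeys a full large deviation principle with speed $N$ (Appendix~II),
\begin{equation}
\mathbb P(R,\f K)\asymp\rme^{-N\mathcal I},\quad
\mathcal I=\sup_{\theta\in\cD}[\lambda R+\kk\cdot\f K-\Lambda(\theta)].
\label{ldp}
\end{equation}
This replaces the principle with speed $t$ that holds for a fixed window, and it
shows that the factor $N$ in Eq.~\eqref{bernstein} is optimal. For $d=2$ and
$R>0$,
\begin{equation}
\mathcal I(R,\f K)=(\sqrt R-1)^2+\frac{\f K\cdot\M^{-1}\f K}{4R}.
\label{rate2}
\end{equation}

The mean current does not appear here because $\Es{\f K}\to0$. It is resolved
only on the longer time scale $t\sim h^{-d}$. For $th^d\to\infty$ the unscaled
current obeys a second large deviation principle, with an exactly quadratic
rate function,
\begin{equation}
\mathbb P(\f J)\asymp
\exp\Big[-\frac{th^d}{4Dp}(\f J-\js)\cdot\M^{-1}(\f J-\js)\Big],
\label{ldpJ}
\end{equation}
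where $\js$ is evaluated at $\x$. For comparison, the variance parameter in the
tail bound of Ref.~\cite{BG} grows as $h^{-2d}$. A second bound in
Ref.~\cite{BGR} has the correct order $h^{-d}$, but with $\int U^2$ in place of
the smaller matrix $\M$.

Equation~\eqref{ldpJ} implies a fluctuation theorem for one window,
\begin{equation}
\frac{\mathbb P(\f J)}{\mathbb P(-\f J)}\asymp
\exp\Big[\frac{th^d}{Dp}\,\f J\cdot\M^{-1}\js\Big].
\label{ft}
\end{equation}
Local fluctuation theorems are known for extended many-particle systems
\cite{MaesLocal,Michel}. In the present setting the coefficient is fixed by
$\js$, $Dp$, and the window alone. Suppose $\js(\x)\ne\f0$. At the typical value
$\f J=\js$, the exponent in Eq.~\eqref{ft} is $t\dot\Sigma_h$ with
\begin{equation}
\dot\Sigma_h\equiv\frac{h^d}{Dp}\,\js\cdot\M^{-1}\js .
\end{equation}
This rate has two further meanings. By Eq.~\eqref{cumulants} it is
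asymptotically the best TUR estimate,
$2\Es{\f e\cdot\JU}^2/[t\,{\rm var}(\f e\cdot\JU)]$, over directions $\f e$,
and the optimum is $\f e\propto\M^{-1}\js$. By Eq.~\eqref{ldpJ}, the current
along this direction has the wrong sign with probability
$\asymp\rme^{-t\dot\Sigma_h/4}$.

For a spherical or cubic bin of volume $\mathcal V$, symmetry and the trace of
$\M$ give $\M=(1-1/d)(h^d/\mathcal V)\mathbbm 1$. Hence
\begin{equation}
\dot\Sigma_h=\frac{d}{d-1}\,\frac{\mathcal V\,|\js|^2}{Dp}.
\label{factor}
\end{equation}
To leading order, the second factor is the entropy production rate inside the
bin. A small square bin thus reveals twice the dissipation that it contains.
The reason is that the gradient part of the field $\f eU$ contributes only
boundary terms to Eq.~\eqref{def}, so that only its divergence-free part
accumulates noise (cf.\ Ref.~\cite{Ochi}).

\emph{Conclusion.---}A small window has two characteristic times. After a time
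of order $1/(Dp\kappa)$ it has been visited often enough for density and current
to become Gaussian. Only after the much longer time $1/\dot\Sigma_h$ does the
current show its direction. Equations~\eqref{mainA} and \eqref{mainB} describe
the statistics before, between, and after these times, and
Eq.~\eqref{threshold} states how much coarse graining Gaussian error bars
require. We have not derived a rate of convergence in Eq.~\eqref{mainB}. For
$d=2$ one should expect logarithmic corrections, since the unit of length in
Eq.~\eqref{N} is arbitrary. Non-stationary initial conditions and underdamped
dynamics are not covered.

\emph{Appendix~I:~Limit laws from the generating function.---}Let $X$ be the
projection of $(R,\f K)$ on a fixed unit vector. By Cauchy's estimate and
Eq.~\eqref{mainA},
\begin{equation}
|\E{(NX)^n}_{\rm c}|\le n!\,CN/\theta_0^{\,n}.
\label{cauchy}
\end{equation}
Hence $\ln\Es{\rme^{sN(X-\Es X)}}\le2CNs^2/\theta_0^2$ for $|s|\le\theta_0/2$,
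and Chernoff's inequality gives Eq.~\eqref{bernstein}.

Let $N\to\infty$. By Eq.~\eqref{expansion} the variance of $NX$ is
asymptotically a positive multiple of $N$. By Eq.~\eqref{cauchy} the cumulants
of order $n\ge3$ of the standardized $X$ are then at most $n!/\Delta^{n-2}$ in
modulus, with $\Delta\propto\sqrt N$. A standardized variable with this property
has a distribution function within ${\rm const}/\Delta$ of the normal one
\cite{Saulis}. The Cram\'er-Wold theorem gives the joint convergence in (iii).

For $X=R$ the skewness is of exact order $N^{-1/2}$, since $\alpha_3>0$. Take a
Schwartz function $f$ with compactly supported Fourier transform, such that
$f'''$ has a nonzero Gaussian average. Expanding the characteristic function to
third order shows that the average of $f$ differs from its Gaussian value by an
amount of exact order $N^{-1/2}$. This difference is at most $\int|f'|$ times
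the largest distance between the distribution functions, so the rate is optimal.

Let $N\to N_0\in(0,\infty)$. For imaginary $\theta$, Eq.~\eqref{mainB} gives
$Z\to\rme^{N_0\Lambda}$, and
\begin{equation}
\Lambda(\theta)=c_d\big[\E{\rme^{\theta\cdot\f Y}}-1\big].
\label{levy}
\end{equation}
For $d=2$ this is the identity $\E{\rme^{\zeta T}}=1/(1-\zeta)$. For $d\ge3$ see
Sec.~IV of the SM. L\'evy's continuity theorem proves (ii), and summing gamma
densities with Poisson weights gives Eq.~\eqref{bessel}. The hitting estimate in
(i) is proved in Sec.~V of the SM.

Finally, if $N\not\to\infty$, some subsequence falls under (i) or (ii). Under
(i), $X$ has an atom whose mass tends to one. Under (ii), $NX$ has a
non-degenerate limit with an atom, and by convergence of types any other
non-degenerate limit of an affine rescaling has an atom too. Neither case allows
a Gaussian limit, so Eq.~\eqref{threshold} is necessary.

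\emph{Appendix~II:~Large deviations.---}We use the G\"artner-Ellis theorem
\cite[Thm.~2.3.6]{Dembo}. It gives a full large deviation principle if the
scaled cumulant generating function converges everywhere in $(-\infty,\infty]$,
and if the limit is lower semicontinuous, finite near $0$, differentiable in the
interior of its domain, and steep at the boundary. The limit in
Eq.~\eqref{mainB} is convex, analytic on the open set $\cD$, and diverges at
$\partial\cD$. It is therefore lower semicontinuous. It is steep because
$\theta\cdot\nabla\Lambda\ge\Lambda$ by convexity. This proves Eq.~\eqref{ldp}.

For $d=2$ we use $(\zeta,\kk)$ as variables, so that
\begin{equation*}
\mathcal I=\sup_{\zeta<1}\Big[\zeta R-\frac{\zeta}{1-\zeta}\Big]
+\sup_{\kk}[\kk\cdot\f K-R\,\kk\cdot\M\kk].
\end{equation*}
This gives Eq.~\eqref{rate2} for $R>0$. It also gives $\mathcal I(0,\f0)=1$ and
$\mathcal I=\infty$ at all other points with $R\le0$.

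For Eq.~\eqref{ldpJ}, fix $\f q\in\mathbb R^d$ and put $\lambda=0$ and
$\kk=\sqrt{h^d/\kappa}\,\f q$, which tends to zero. By Eq.~\eqref{cauchy}, the
cumulants beyond the second contribute $O(N|\kk|^3)=o(th^d)$ to $\ln Z$. With
$\Es{\JU}=\int U^h_\x\,\js\to\js(\x)$ and Eq.~\eqref{cumulants} we get
\begin{equation*}
\frac{1}{th^d}\ln\Es{\rme^{th^d\f q\cdot\JU}}\to
\f q\cdot\js(\x)+Dp\,\f q\cdot\M\f q .
\end{equation*}
The G\"artner-Ellis theorem now yields Eq.~\eqref{ldpJ}.

\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
\setcounter{section}{0}

\begin{center}
\textbf{Supplementary Material for:\\ Poissonian, Gaussian, and Large-Deviation
Statistics of Empirical Densities and Currents at Vanishing Coarse Graining}
\end{center}

\begin{quotation}
We prove Eqs.~\eqref{mainA} and \eqref{mainB} and the auxiliary statements used
in the Letter. Section~I gives an estimate for generating functions that is
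uniform in time, and Sec.~II applies it to small windows. Sections~III and IV
solve the local problem for $d=2$ and $d\ge3$. Section~V proves the remaining
claims.
\end{quotation}

\section{An energy estimate valid at all times}

We put $\x=\f0$ and choose the unit of time so that $D=1$. Functions are complex,
and dot products are bilinear. We write $B_r$ for the ball of radius $r$ around
$\f0$, $\E f=\int\ps f$, $\|f\|^2=\E{|f|^2}$,
$\cE(g,f)=\E{\nabla g\cdot\f D\nabla f}$, and $\f v=\js/\ps$. Lebesgue norms are
denoted by $\|\cdot\|_{L^q}$. Let $\cH$ be the space of functions with finite
$\|f\|$ and $\cE(f)$, and let $\cH_0$ be its subspace with $\E f=0$. On $\cH$ we
use the norm
\begin{equation}
\|f\|_\kappa\equiv\sqrt\kappa\,|\E f|+\cE(f)^{1/2}.
\end{equation}
Since $\ps$ and $\f D$ are smooth and positive, Eq.~\eqref{poincare} implies
\begin{equation}
\|f\|^2_{H^1(B_1)}\le C\,\cE(f),\qquad f\in\cH_0.
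\label{H1}
\end{equation}

\subsection{Standard facts}

The backward generator is $Lf=\ps^{-1}\nabla\cdot(\ps\f D\nabla f)+\f v\cdot\nabla f$.
On its domain in $L^2(\ps)$ we have $\E{Lf}=0$ and $\re\E{f^*Lf}=-\cE(f)$. The
latter follows from It\^o's formula for $|f|^2$ on the core
$(1-L)^{-1}C_c^\infty$.

For smooth, compactly supported $V$ and $\f a$, let
$A_t=\int_0^tV(\x_\tau)d\tau+\int_0^t\f a(\x_\tau)\cdot\circ d\x_\tau$. By the
Feynman-Kac formula \cite{Chetrite}, the average $\Phi_t(\z)$ of
$\rme^{A_t}\Phi_0(\x_t)$ over paths starting at $\z$ solves
$\dot\Phi=(L+W)\Phi$. Here $L+W$ is obtained from $L$ by replacing
$\nabla\to\nabla+\f a$ and adding $V$. The operator $W$ is of first order with
compactly supported coefficients, so $L+W$ has the same domain as $L$. Its
bilinear form is
\begin{equation}
w(g,f)\equiv\E{gWf}=\E{\f a\cdot\f D(g\nabla f-f\nabla g)
+(V+\f a\cdot\f D\f a+\f a\cdot\f v)\,gf}.
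\label{w}
\end{equation}

The time-reversed steady-state process has $\f v$ replaced by $-\f v$
\cite{DGlong}. Writing the Stratonovich integral in It\^o form for both
directions of time and subtracting gives the forward-backward decomposition
\cite{LyonsZheng}
\begin{equation}
\int_0^s\f a\cdot\circ d\x_\tau=\tfrac12\big(\mathcal M_s-\tilde{\mathcal M}_t
+\tilde{\mathcal M}_{t-s}\big)+\int_0^s\f a\cdot\f v\,d\tau,\qquad s\le t.
\label{LZ}
\end{equation}
Here $\mathcal M_s=\int_0^s\f a\cdot\sqrt{2\f D}\,d\f W_\tau$, and
$\tilde{\mathcal M}$ is the same martingale for the path reversed at time $t$.
Equation~\eqref{LZ} defines the integral for bounded, compactly supported $\f a$,
and thus for bins. If $V$ and $\f a$ are mollified, $A_t$ converges in mean
square and all its exponential moments stay bounded. Generating functions
therefore converge, locally uniformly in $t$.

\subsection{Lemma}

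Let $V$ and $\f a$ be bounded with compact support, and let
$\Gamma\in C_c^\infty$. Define
\begin{equation}
Z_t=\Es{\rme^{A_t+\Gamma(\x_t)-\Gamma(\x_0)}},\qquad
\sigma^2=\max_\pm\E{|\rme^{\pm\Gamma}-1|+|\rme^{\pm\Gamma}-1|^2}.
\end{equation}
Suppose that for some $\beta\ge1$ and $0<c\le1$,
\begin{equation}
|w(g,f)|\le\beta\|g\|_\kappa\|f\|_\kappa\ \text{ on }\cH,\qquad
\re w(f^*,f)\le(1-c)\,\cE(f)\ \text{ on }\cH_0.
\label{hyp}
\end{equation}
Then there is a constant $C$, depending only on $\beta$, $c$, and $\gamma$, such
that for $\kappa,\sigma\le1/C$ and all $t\ge0$ the following statements hold.

(a) $Z_t\ne0$, and the logarithm that is continuous in $t$ with $\ln Z_0=0$
satisfies $|\ln Z_t|\le C(\kappa t+\sigma^2)$.

(b) If a compactly supported $\chi\in\cH$ satisfies
\begin{equation}
|w(g,1+\chi)-\cE(g,\chi)+\E{g\,\f v\cdot\nabla\chi}|\le\delta\sqrt{\kappa\,\cE(g)}
\qquad\text{for all }g\in\cH_0,
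\label{residual}
\end{equation}
then
\begin{equation}
|\ln Z_t-t\,w(1,1+\chi)|\le C\big[\kappa t\,(\delta+\sqrt\kappa+\|\chi\|)
+\sqrt{\kappa t}\,(\sigma+\|\chi\|)+\sigma^2\big].
\label{lemmab}
\end{equation}

\subsection{Proof of the Lemma}

We may assume that $V$, $\f a$, and $\chi$ are smooth. Indeed, mollifications of
$V$ and $\f a$ converge in every $L^q$ with $q<\infty$, and those of $\chi$
converge in $\cH$. By H\"older's and Sobolev's inequalities the hypotheses then
hold for the approximants with constants arbitrarily close to the given ones,
and the conclusions pass to the limit.

\emph{Part (a).} Take $\Phi_0=\rme^\Gamma$, so that $Z_t=\E{\rme^{-\Gamma}\Phi_t}$.
Put $m_t=\E{\Phi_t}$ and $\phi_t=\Phi_t/m_t-1\in\cH_0$. Initially
$|m_0-1|\le\sigma^2$ and $\|\phi_0\|\le2\sigma$. Let $t_*$ be the first time at
which $m_t=0$ or $\|\phi_t\|=1$. For $t<t_*$,
\begin{equation}
\mu\equiv\frac{\dot m}{m}=w(1,1+\phi),\qquad
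\dot\phi=L\phi+W(1+\phi)-\mu(1+\phi),\qquad
|\mu|\le\beta\kappa+\beta\sqrt{\kappa\,\cE(\phi)}.
\label{riccati}
\end{equation}
We multiply the second equation by $\phi^*$ and average. Using
Eq.~\eqref{hyp} and $\|\phi\|\le1$,
\begin{align}
\frac12\frac{d}{dt}\|\phi\|^2
&=-\cE(\phi)+\re\big[w(\phi^*,\phi)+w(\phi^*,1)-\mu\|\phi\|^2\big]\nonumber\\
&\le-c\,\cE(\phi)+2\beta\sqrt{\kappa\,\cE(\phi)}+\beta\kappa
\le-\frac c2\,\cE(\phi)+\frac{3\beta^2\kappa}{c}.
\end{align}
We integrate this inequality once directly and once after inserting
$\cE(\phi)\ge\gamma\|\phi\|^2$. This gives
\begin{equation}
\int_0^t\cE(\phi)\,d\tau\le C(\sigma^2+\kappa t),\qquad
\|\phi_t\|^2\le4\sigma^2+C\kappa\min(t,1).
\label{energy}
\end{equation}
By Eq.~\eqref{riccati} and the Cauchy-Schwarz inequality it follows that
\begin{equation}
\int_0^t|\mu|\,d\tau\le C(\sigma^2+\kappa t),\qquad
\int_0^t|\mu|^2d\tau\le C\kappa(\sigma^2+\kappa t).
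\label{mu}
\end{equation}
For small $\kappa$ and $\sigma$ we thus have $\|\phi_t\|\le1/2$, and
$m_t=m_0\exp\int_0^t\mu\,d\tau$ stays away from zero on bounded time intervals.
Hence $t_*=\infty$. Finally, $Z_t=m_t[1+\E{(\rme^{-\Gamma}-1)(1+\phi_t)}]$, and
the bracket differs from $1$ by at most $\sigma^2+\sigma\|\phi_t\|$. Therefore
\begin{equation}
\Big|\ln Z_t-\int_0^t\mu\,d\tau\Big|\le C(\sigma^2+\sigma\sqrt{\kappa t}),
\label{lnZ}
\end{equation}
which together with Eq.~\eqref{mu} proves (a).

\emph{Part (b).} Let $\psi=\phi-\chi+\E\chi\in\cH_0$, so that
$\|\psi_0\|\le2\sigma+\|\chi\|$. Equation~\eqref{riccati} gives
\begin{equation}
\frac12\frac{d}{dt}\|\psi\|^2=-\cE(\psi)+\re\Big\{w(\psi^*,\psi)
+\big[\E{\psi^*L\chi}+w(\psi^*,1+\chi)\big]-\E\chi\,w(\psi^*,1)
-\mu\E{\psi^*\phi}\Big\}.
\end{equation}
The square bracket is the expression in Eq.~\eqref{residual} with $g=\psi^*$. The
right-hand side is therefore at most
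\begin{equation}
-c\,\cE(\psi)+\big[\sqrt\kappa\,(\delta+\beta\|\chi\|)+|\mu|/\sqrt\gamma\,\big]\,\cE(\psi)^{1/2}.
\end{equation}
Young's inequality, integration in time, and Eq.~\eqref{mu} yield
\begin{equation}
\int_0^t\cE(\psi)\,d\tau\le C\big[\sigma^2+\|\chi\|^2
+\kappa t\,(\delta^2+\|\chi\|^2+\kappa)\big].
\end{equation}
Moreover, $\mu-w(1,1+\chi)=w(1,\psi)-\E\chi\,w(1,1)$ is at most
$\beta\sqrt{\kappa\,\cE(\psi)}+\beta\kappa\|\chi\|$ in modulus. Integrating this
bound and using Eq.~\eqref{lnZ} proves Eq.~\eqref{lemmab}.

\section{Application to small windows}

Let $\nu=\kappa/h^d$, which diverges as $h\to0$. For any $\eta\in C_c^\infty$ put
\begin{equation}
\f b=\kk U-\nabla\eta,\qquad V(\z)=\nu\lambda U(\z/h),\qquad
\f a(\z)=\sqrt\nu\,\f b(\z/h),\qquad\Gamma(\z)=h\sqrt\nu\,\eta(\z/h).
\label{scaling}
\end{equation}
By the chain rule for Stratonovich integrals, $Z_t=Z(\theta)$ for every choice of
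$\eta$. We will use this freedom to satisfy Eq.~\eqref{hyp}. Since $h\sqrt\nu\le1$
for small $h$, we have $\sigma^2=O(h^d)=o(\kappa t)$.

\subsection{Local estimate and proof of Eq.~\eqref{mainA}}

For fixed $r\ge1$ and small $h$ we claim that
\begin{equation}
\nu\int_{B_{rh}}|f|^2d\z\le C_r\|f\|_\kappa^2,\qquad f\in\cH.
\label{local}
\end{equation}
This is clear for constants, so let $f\in\cH_0$. For $d\ge3$ we have
$\nu=h^{-2}$. H\"older's inequality bounds the left-hand side by
$C_r\|f\|^2_{L^{2^*}(B_1)}$ with $2^*=2d/(d-2)$, and the claim follows from
Sobolev's inequality and Eq.~\eqref{H1}.

For $d=2$, let $[f]_s$ be the average of $f$ over the circle of radius $s\le1$,
and write $[f]\equiv[f]_h$. Integration along rays gives
$|[f]_s-[f]_1|^2\le(2\pi)^{-1}\ln(1/s)\int_{B_1}|\nabla f|^2$. The trace
inequality and Eq.~\eqref{H1} then give the first of the two bounds
\begin{equation}
|[f]_s|^2\le C\,[1+\ln(1/s)]\,\cE(f),\qquad
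h^{-2}\int_{B_{rh}}|f-[f]|^2d\z\le C_r\,\cE(f).
\label{circle}
\end{equation}
The second is the rescaled Poincar\'e inequality on $B_r$. Together they prove
Eq.~\eqref{local}.

Equation~\eqref{local} allows us to freeze the coefficients in Eq.~\eqref{w}. On
the support of $V$ and $\f a$, the functions $\ps$ and $\f D$ vary by $O(h)$, and
$\f a\cdot\f v=O(\sqrt\nu)=o(\nu)$. Hence, for fixed $\eta$,
\begin{equation}
w(g,f)=p\int\big[\f a\cdot(g\nabla f-f\nabla g)+(V+\f a\cdot\f a)gf\big]d\z
+o(1)\|g\|_\kappa\|f\|_\kappa .
\label{frozen}
\end{equation}
Here and below, $o(1)$ is uniform in $f$ and $g$ and locally uniform in $\theta$.

For $\eta=0$ and $|\theta|\le1$, Eq.~\eqref{local} also gives
$|w(g,f)|\le C|\theta|\,\|g\|_\kappa\|f\|_\kappa$. Thus Eq.~\eqref{hyp} holds with
$\beta=1$ and $c=1/2$ when $|\theta|$ is small, and $\sigma=0$. Part (a) of the
Lemma proves Eq.~\eqref{mainA}.

\subsection{Reduction of Eq.~\eqref{mainB} to a local problem}

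Fix $\theta$ with $\re\theta\in\cD$. For every small $\delta>0$ we will construct
$\eta$, and a function $\chi$ supported in $B_1$, with two properties. First,
Eq.~\eqref{hyp} holds for small $h$ in a neighborhood of $\theta$, with $\beta$
and $c$ independent of $\delta$. Second, with $C$ independent of $\delta$ and for
all $g\in\cH_0$,
\begin{gather}
\|\chi\|^2=o(\kappa\min(t,1)),\qquad
|w(1,1+\chi)-p\kappa\Lambda|\le[C\delta+o(1)]\,\kappa,\nonumber\\
|w(g,1+\chi)-\cE(g,\chi)|\le[C\delta+o(1)]\sqrt{\kappa\,\cE(g)}.
\label{goal}
\end{gather}
The remaining term in Eq.~\eqref{residual} is then negligible, because
$\nabla\cdot\js=0$ implies
$|\E{g\,\f v\cdot\nabla\chi}|=|\E{\chi\,\f v\cdot\nabla g}|\le C\|\chi\|\,\cE(g)^{1/2}$.
Part (b) of the Lemma gives $\limsup|N^{-1}\ln Z-\Lambda|\le C\delta$, and
$\delta$ is arbitrary.

The function $Z$ is entire in $\theta$. By part (a), $N^{-1}\ln Z$ is holomorphic
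and uniformly bounded near $\theta$ for small $h$. Vitali's theorem makes the
convergence locally uniform. The first line of Eq.~\eqref{mainB} thus follows
once $\eta$ and $\chi$ are constructed.

\section{The local problem in two dimensions}

\emph{Choice of $\eta$.} Let $\Pi$ be the orthogonal projection of
$L^2(\mathbb R^2)$ vector fields onto divergence-free ones. Then
$\int\Pi(\kk U)\cdot\Pi(\kk U)=\kk\cdot\M\kk$. The kernel of $\Pi$ is the closure
of $\nabla C_c^\infty$. We can therefore choose $\eta=\sum_ik_i\eta_i$ with real
$\eta_i\in C_c^\infty$ such that $\|\f b-\Pi(\kk U)\|_{L^2}\le\delta|\kk|$. We
claim that $w$ is then nearly of rank one,
\begin{equation}
\big|w(g,f)-p\kappa\zeta\,[g][f]\big|\le[C\delta+o(1)]\,\|g\|_\kappa\|f\|_\kappa .
\label{rankone}
\end{equation}
By Eq.~\eqref{circle}, $\sqrt\kappa\,|[f]|\le C\|f\|_\kappa$ on $\cH$. By the same
equation, replacing the undifferentiated $f$ and $g$ in Eq.~\eqref{frozen} by
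$[f]$ and $[g]$ costs $O(\sqrt\kappa)\|g\|_\kappa\|f\|_\kappa$. The terms without
derivatives become $p\kappa(\lambda+\int\f b\cdot\f b)[g][f]$, and
$\lambda+\int\f b\cdot\f b=\zeta+O(\delta)$. The other two terms have the form
\begin{equation}
p\sqrt\kappa\,[g]\int h^{-1}\f b(\z/h)\cdot\nabla f\,d\z .
\end{equation}
In this integral we may replace $f$ by $\xi(f-\E f)$, where $\xi$ is a fixed cutoff
supported in $B_1$ and equal to $1$ near $\f0$. The divergence-free field
$\Pi(\kk U)$ then drops out. The rescaling preserves the $L^2$ norm in two
dimensions, so by Eq.~\eqref{H1} the integral is at most
$C\delta\,\cE(f)^{1/2}$. This proves Eq.~\eqref{rankone}.

\emph{Verification of Eq.~\eqref{hyp}.} Let $\omega=1$ on $B_h$, $\omega=0$ outside
$B_\kappa$, and $\omega(\z)=\ln(\kappa/|\z|)/\ln(\kappa/h)$ in between. Polar
coordinates give
\begin{equation}
\int\nabla g\cdot\nabla\omega\,d\z=\frac{2\pi}{\ln(\kappa/h)}\big([g]_h-[g]_\kappa\big).
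\end{equation}
The prefactor is $\kappa[1+o(1)]$. Equation~\eqref{circle} controls $[g]_\kappa$,
and $\ps\f D=p\mathbbm 1+O(\kappa)$ on $B_\kappa$. Hence, for $g\in\cH_0$,
\begin{equation}
\cE(g,\omega)=p\kappa[g]+o(1)\sqrt{\kappa\,\cE(g)},\qquad
\cE(\omega)\simeq p\kappa,\qquad\|\omega\|^2=O(\kappa^2).
\label{omega}
\end{equation}
Let $\cE_{\rm loc}$ be the contribution of $B_\kappa$ to $\cE$. The
Cauchy-Schwarz inequality applied to $\cE(g,\omega)$ gives
\begin{equation}
p\kappa\,|[g]|^2\le\cE_{\rm loc}(g)+o(1)\,\cE(g).
\label{sharp2}
\end{equation}
Since $\M$ is positive, $\re\theta\in\cD$ implies $\re\zeta<1$.
Equations~\eqref{rankone} and \eqref{sharp2} therefore give Eq.~\eqref{hyp} with
$c=\frac12\min(1,1-\re\zeta)$, for all small $\delta$ and then all small $h$.

\emph{Choice of $\chi$.} Take $\chi=\Lambda\omega$. Then
$\|1+\chi\|_\kappa=O(\sqrt\kappa)$, $[1+\chi]=1+\Lambda$, and
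$\zeta(1+\Lambda)=\Lambda$. Inserting this into Eqs.~\eqref{rankone} and
\eqref{omega} gives Eq.~\eqref{goal}. The stated properties of $\cD$, the
evenness of $\Lambda$ in $\kk$, and Eq.~\eqref{expansion} are immediate from
Eq.~\eqref{Lambda2}.

\section{The local problem in three and more dimensions}

\subsection{Solvability of the scattering problem}

Let $\dot H^1\subset L^{2^*}$ be the completion of $C_c^\infty(\mathbb R^d)$ in the
norm $\|\nabla f\|_{L^2}$. On the scale of the window, the form in
Eq.~\eqref{frozen} is
\begin{equation}
w_{\f b}(g,f)=\int\big[\f b\cdot(g\nabla f-f\nabla g)
+(\lambda U+\f b\cdot\f b)gf\big]d\y .
\end{equation}
It is bounded on $\dot H^1$. Let $\cD'$ be the set of real $\theta$ for which there
are a real $\eta\in C_c^\infty$ and a $c_0\in(0,1]$ with
\begin{equation}
\int(\lambda U+|\f b|^2)|f|^2\le(1-c_0)\int|\nabla f|^2,\qquad f\in\dot H^1.
\label{coercive}
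\end{equation}
This set contains $0$. It is convex because the left-hand side is convex in
$(\lambda,\kk,\eta)$. It is open because, by Sobolev's inequality,
Eq.~\eqref{coercive} survives, with a smaller $c_0$, any change of
$\lambda U+|\f b|^2$ that is small in $L^{d/2}$. We show in Sec.~IV\,C that
$\cD'=\cD$.

Let $\re\theta\in\cD'$. Take the $\eta$ that belongs to $\re\theta$ and write
$\f b=\f b_1+i\f b_2$. The diamagnetic inequality
$|\nabla|f||\le|(\nabla+i\f b_2)f|$ \cite[Thm.~7.21]{LiebLoss} and
Eq.~\eqref{coercive} applied to $|f|$ give
\begin{equation}
\int|\nabla f|^2-\re w_{\f b}(f^*,f)
=\int\big[|(\nabla+i\f b_2)f|^2-(U\re\lambda+|\f b_1|^2)|f|^2\big]
\ge c_0\int|(\nabla+i\f b_2)f|^2\ge c_1\int|\nabla f|^2
\label{complex}
\end{equation}
for some $c_1\in(0,1]$. The last step uses
$\|\f b_2f\|_{L^2}\le C\|\nabla|f|\|_{L^2}$. By the Lax-Milgram theorem there is a
unique $\chi_\infty\in\dot H^1$ with
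\begin{equation}
\int\nabla g\cdot\nabla\chi_\infty=w_{\f b}(g,1+\chi_\infty),\qquad g\in\dot H^1.
\label{weak}
\end{equation}
Equivalently, $u=\rme^{-\eta}(1+\chi_\infty)$ solves Eq.~\eqref{scatter}. Since $u$
is harmonic outside $B_1$, the conditions $u\to1$ and $u-1\in\dot H^1$ are
equivalent. Taking $g$ radial and equal to $1$ on a large ball, and comparing with
Eq.~\eqref{Lambda3}, we find
\begin{equation}
\Lambda=w_{\f b}(1,1+\chi_\infty).
\label{Lambdaw}
\end{equation}

Reversing the signs of $\kk$ and $\eta$ transposes the form,
$w_{-\f b}(g,f)=w_{\f b}(f,g)$. Let $\chi_\infty^-$ solve the transposed problem.
By Eq.~\eqref{weak} and its transpose, both $\Lambda(\lambda,\kk)$ and
$\Lambda(\lambda,-\kk)$ equal
$w_{\f b}(1+\chi^-_\infty,1+\chi_\infty)-\int\nabla\chi_\infty^-\cdot\nabla\chi_\infty$.
Thus $\Lambda$ is even in $\kk$.

\subsection{Verification of Eqs.~\eqref{hyp} and \eqref{goal}}

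The first part of Eq.~\eqref{hyp} follows from Eq.~\eqref{local}, and $\eta$ does
not depend on $\delta$. Choose $\chi_\delta\in C_c^\infty$ with
$\|\nabla(\chi_\delta-\chi_\infty)\|_{L^2}\le\delta$, and put
$\chi(\z)=\chi_\delta(\z/h)$. Then $\|\chi\|^2=O(h^d)$, as required.

Let $B_r$ contain the supports of $U$, $\eta$, and $\chi_\delta$. Let $\xi$ equal
$1$ on $B_{rh}$, vanish outside $B_{\sqrt h}$, and be linear in $\ln|\z|$ in
between. Then $\|\nabla\xi\|_{L^d}^d=O(|\ln h|^{1-d})$. Using
$\|g\nabla\xi\|_{L^2}\le\|\nabla\xi\|_{L^d}\|g\|_{L^{2^*}(B_1)}$ and
Eq.~\eqref{H1}, we obtain
\begin{equation}
p\int|\nabla(\xi g)|^2d\z\le\cE_{\rm loc}(g)+o(1)\,\cE(g),\qquad g\in\cH_0,
\label{sharp3}
\end{equation}
where $\cE_{\rm loc}$ now refers to $B_{\sqrt h}$. Define
$\tilde g(\y)=(\xi g)(h\y)\in\dot H^1$. The left-hand side of Eq.~\eqref{sharp3}
equals $p\kappa\int|\nabla\tilde g|^2$. Equation~\eqref{frozen} gives
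\begin{align}
w(g^*,g)&=p\kappa\,w_{\f b}(\tilde g^*,\tilde g)+o(1)\,\cE(g),\nonumber\\
w(g,1+\chi)-\cE(g,\chi)&=p\kappa\Big[w_{\f b}(\tilde g,1+\chi_\delta)
-\int\nabla\tilde g\cdot\nabla\chi_\delta\Big]+o(1)\sqrt{\kappa\,\cE(g)},\\
w(1,1+\chi)&=p\kappa\,[w_{\f b}(1,1+\chi_\delta)+o(1)].\nonumber
\end{align}
The first line, with Eqs.~\eqref{complex} and \eqref{sharp3}, proves the second
part of Eq.~\eqref{hyp} with $c=c_1/2$. By Eq.~\eqref{weak}, the bracket in the
second line is at most $C\delta\|\nabla\tilde g\|_{L^2}$ in modulus. By
Eq.~\eqref{Lambdaw}, $w_{\f b}(1,1+\chi_\delta)=\Lambda+O(\delta)$. This proves
Eq.~\eqref{goal}.

\subsection{The set $\cD$ and the divergence of $\Lambda$ at its boundary}

Let $\theta$ be real. Equation~\eqref{scatter} is a divergence-form equation with
bounded coefficients. Its weak solutions are therefore continuous, and the
nonnegative ones obey Harnack's inequality $\sup u\le C\inf u$ on every ball,
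with $C$ locally uniform in $\theta$ \cite{GT}. Moreover, $\nabla^2u$ is the
divergence of a bounded field plus a term bounded by $C(|u|+|\nabla u|)$.
Iterating the Calder\'on-Zygmund estimate thus gives $\nabla u\in L^q_{\rm loc}$
for all $q<\infty$. At infinity $u-1=O(|\y|^{2-d})$ and
$\nabla u=O(|\y|^{1-d})$, so $\nabla u\in L^d$.

\emph{Proof that $\cD'\subset\cD$.} Insert $g=\max(-1-\chi_\infty,0)\in\dot H^1$ in
Eq.~\eqref{weak}. This gives $\int|\nabla g|^2=w_{\f b}(g,g)$, so $g=0$ by
Eq.~\eqref{coercive}. Hence $u\ge0$, and $u>0$ by Harnack's inequality. The same
argument applies to $(-\kk,-\eta)$.

\emph{Proof that $\cD\subset\cD'$.} We use a symmetrization familiar from min-max
formulas for principal eigenvalues \cite{Holland}. Let $u_\pm$ be positive
solutions for $\pm\kk$. They are bounded above and away from zero. Put
$S=\sqrt{u_+u_-}$, $\eta=\frac12\ln(u_-/u_+)$, and $\f b=\kk U-\nabla\eta$. Then
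$u_\pm=\rme^{\mp\eta}S$, so $(\nabla\pm\f b)^2S+\lambda US=0$ weakly. Adding the
two equations gives $\nabla^2S+(\lambda U+|\f b|^2)S=0$. Testing with $f^2/S$ for
real $f\in C_c^\infty$, we get
\begin{equation}
\int|\nabla f|^2-\int(\lambda U+|\f b|^2)f^2=\int S^2|\nabla(f/S)|^2 .
\end{equation}
By Sobolev's inequality,
$\|\nabla f\|_{L^2}\le\|S\nabla(f/S)\|_{L^2}+\|\nabla S\|_{L^d}\|f/S\|_{L^{2^*}}
\le C\|S\nabla(f/S)\|_{L^2}$. This is Eq.~\eqref{coercive}. Cutting off and
mollifying $\eta$ changes $\nabla\eta$ arbitrarily little in $L^d$, so $\eta$ may
be taken in $C_c^\infty$.

\emph{Divergence at the boundary.} Suppose that $\theta_n\in\cD$ converge to
$\theta_*$ and that $\Lambda(\theta_n)$ is bounded above. By Eq.~\eqref{Lambda3}
and Harnack's inequality, the solutions $u_n$ are uniformly bounded on $B_2$. By
Caccioppoli's inequality they are bounded in $H^1(B_1)$. Hence
$\int|\nabla u_n|^2=w_{\kk_nU}(u_n-1,u_n)$ is bounded. Along a subsequence,
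$u_n-1$ converges weakly in $\dot H^1$. The limit yields a nonnegative, hence
positive, solution of Eq.~\eqref{scatter} at $\theta_*$. Since $\Lambda$ is even,
the same holds for $-\kk_*$, and so $\theta_*\in\cD$. As $\cD$ is open,
$\Lambda\to+\infty$ at $\partial\cD$.

\subsection{Proof of Eqs.~\eqref{expansion} and \eqref{levy}}

For small $\theta$ we take $\eta=0$ and solve Eq.~\eqref{weak} by iteration. For
$\kk=\f0$, Eq.~\eqref{Lambdaw} then gives the series $\sum_n\alpha_n\lambda^n$. In
general $\chi_\infty=G*(\lambda U+\kk\cdot\nabla U)+O(|\theta|^2)$, so
\begin{equation}
\Lambda=\lambda+\kk\cdot\kk\int U^2
+\int(\lambda U-\kk\cdot\nabla U)\;G*(\lambda U+\kk\cdot\nabla U)+O(|\theta|^3).
\end{equation}
The mixed terms cancel, and Plancherel's theorem gives Eq.~\eqref{expansion}.

Now let $\theta$ be imaginary and $U$ smooth, and let $\f Y_s$ be Eq.~\eqref{Y}
with upper limit $s$. By It\^o's formula, $u(\y_s)\rme^{\theta\cdot\f Y_s}$ is a
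bounded martingale. Since $|\y_s|\to\infty$, $u(\y)$ is the average of
$\rme^{\theta\cdot\f Y}$ over paths starting at $\y$. Equation~\eqref{Lambda3} at
$r=1$ is then Eq.~\eqref{levy}. A bounded $U$ is a limit in $L^d$ of uniformly
bounded smooth windows supported in $B_1$, and $\Lambda$ converges along this
sequence by Eqs.~\eqref{complex}--\eqref{Lambdaw}. By L\'evy's theorem the laws of
$\f Y$ converge too. Their limit is the meaning of Eq.~\eqref{Y} for such a window,
and it satisfies Eq.~\eqref{levy}.

\section{Remaining statements}

\emph{Second line of Eq.~\eqref{mainB}.} Let $\theta\notin\cD$ be real. There is an
$s_*\in(0,1]$ with $s_*\theta\in\partial\cD$ and $s\theta\in\cD$ for $0<s<s_*$.
Jensen's inequality gives $\ln Z(\theta)\ge s^{-1}\ln Z(s\theta)$. Hence
$\liminf N^{-1}\ln Z(\theta)\ge\Lambda(s\theta)/s$, which diverges as $s\to s_*$.

\emph{Several windows.} For windows at distinct fixed points, take the sums of the
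individual $V$, $\f a$, $\Gamma$, and $\chi$, each constructed in the coordinates
adapted to its point. For small $h$ the supports are disjoint, so $w=\sum_iw_i$
and the estimates in Eq.~\eqref{goal} add. By Eqs.~\eqref{sharp2} and
\eqref{sharp3},
$\re w_i(f^*,f)\le(1-c)\,\cE_{{\rm loc},i}(f)+[C\delta+o(1)]\,\cE(f)$ on $\cH_0$.
Since $\sum_i\cE_{{\rm loc},i}\le\cE$, Eq.~\eqref{hyp} holds for the sum. The Lemma
gives $\ln Z=\sum_iN_i\Lambda_i(\theta_i)+o(N)$ whenever each $\re\theta_i$ lies in
the corresponding set $\cD$.

\emph{Probability of visiting the window.} For $d=2$ take $\omega$ from Sec.~III.
For $d\ge3$ let $\omega(\z)=\omega_1(\z/h)$, with $\omega_1\in C_c^\infty$ equal to
$1$ on $B_1$. In both cases $\|\omega\|^2=o(\kappa t)$, $\cE(\omega)=O(\kappa)$, and
$\E{|\f v\cdot\nabla\omega|}=O(\kappa)$. If the trajectory visits the window, then
$\omega(\x_s)=1$ for some $s\le t$. We express $\omega(\x_s)-\omega(\x_0)$ by
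Eq.~\eqref{LZ} with $\f a=\nabla\omega$. Markov's inequality, and Doob's maximal
inequality for the two martingales, give
\begin{equation}
\mathbb P(\text{visit before time }t)\le
C\big[\|\omega\|^2+t\,\cE(\omega)+t\,\E{|\f v\cdot\nabla\omega|}\big]=O(N).
\end{equation}
This is statement (i) of the Letter.

\end{document}
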